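# A Short Proof of the ON-OFF Privacy Inner Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** In ON-OFF privacy, a user retrieves messages from $N$ sources according to a Markov chain and must hide the requests made while privacy was ON. Ye, Naim and El Rouayheb proved a general inner bound on the download rate by designing and verifying a multi-stage algorithm. We prove the same bound by labeling the unit interval $N$ times. The only calculation in the construction is a telescoping sum. The argument also gives the distributional form of the bound and computes the query rule in $O(N^3)$ operations, compared with the original $O(N^6)$. Short proofs of the outer bound and of tightness for $N=2$ are included.

## I. Introduction

A user who turns privacy OFF cannot simply start announcing his requests, because they are correlated with the earlier ones that he wanted to hide. He can instead ask for a random set of messages that contains the one he wants and whose distribution does not depend on the hidden requests. The main theorem of Ye, Naim and El Rouayheb [1, Theorem 2] bounds how large this set needs to be. This paper gives a short proof of that theorem.

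### A. Example

Take two sources, and suppose that the user repeats his previous request with probability $0.8$. The request $X_0$ is private and $X_1$ is not. Label the unit interval twice, once for each value of $X_0$:

| | $[0,0.2)$ | $[0.2,0.4)$ | $[0.4,1)$ |
|---|---|---|---|
| $X_0=1$ | 1 | 2 | 1 |
| $X_0=2$ | 1 | 2 | 2 |

In row $X_0$, each label occupies a length equal to its conditional probability. The user picks a uniform point among those labeled $X_1$ in that row, and asks for all the labels that either row puts at this point. Whatever $X_0$ is, the point is uniform on $[0,1)$, so the query reveals nothing about $X_0$. The expected download is $1.6$ messages. For general $N$, we need $N$ labelings that mostly agree.

### B. Related Work

ON-OFF privacy was introduced for two sources in [2]. The general inner bound is due to [1]. Its proof builds a distribution on multisets by repeatedly updating an auxiliary matrix. It then verifies separately that the updates are feasible and that the output has the right marginals, independence and size. A bound of the same form for a model that also protects future requests appears in [3], and the one-step result is used for multiple servers in [4].

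Writing $X$ as a function of $U$ and a variable independent of $U$ is the classical functional representation lemma [5, Appendix B]. Matching the common mass of several distributions first and placing the remainder afterwards is the idea of maximal coupling [6]. Makur and Singh [7, Theorem 4] find the least expected number of distinct values in a coupling under the condition $\lambda_{N-1}\le1$, in the notation below. The same objective is studied in [8]. We use ideas from [1], [5] and [6], but no result from any of these works is assumed.

### C. Contributions

Our contribution is the proof of Theorem 2, whose core is Section V-C. The bound, and the idea of serving the increments of the sorted probabilities in order, belong to [1]. Placing these increments on one common interval removes the need to verify an algorithm:

- Privacy holds because a point is uniform.
- Feasibility holds because a sum telescopes.
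- The size bound holds because at most $i-1$ labelings dissent on the $i$-th layer.

Sections II and III give the model and the results. Sections IV and V prove the outer and inner bounds. Section VI treats computation, and Section VII treats $N=2$.

## II. Problem Formulation and Notation

### A. Setting

Let $\mathcal N=\{1,\dots,N\}$ and $[t]=\{0,\dots,t\}$. At time $t$ the server holds messages $W_{1,t},\dots,W_{N,t}$. All messages are independent and uniform on $\{0,1\}^L$, and are independent of the user's requests and randomness. The user wants $W_{X_t,t}$, where $(X_t)$ is a Markov chain on $\mathcal N$ with known transition matrix $P$ and initial distribution $\pi_0$.

The privacy status $F_t\in\{\mathrm{ON},\mathrm{OFF}\}$ is public and independent of the requests, and $F_0=\mathrm{ON}$. We condition on the status sequence throughout. Put
$$\mathcal B_t=\{j\le t:F_j=\mathrm{ON}\},\qquad \tau=\tau(t)=\max\mathcal B_t .$$

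### B. Encoding and Decoding Functions

The user forms a discrete query $Q_t$ from $X_{[t]}$, $F_{[t]}$ and private randomness. The answer is a function of $Q_t$ and the current messages, and has $\ell(Q_t)$ bits. The user decodes from the answer, his request and his randomness. Write $\ell_t=\mathbb E[\ell(Q_t)]$.

### C. Privacy and Decodability

At every time $t$, a scheme must recover $W_{X_t,t}$ with zero error and satisfy
$$I(X_{\mathcal B_t};Q_t\mid Q_{[t-1]})=0. \tag{1}$$
The tuple $(R_t)$ is *achievable* if some scheme has $R_t\le L/\ell_t$ for all $t$.

### D. Notation

Given an $N\times N$ stochastic matrix $p(x|u)$, sort the entries of column $x$ as
$$m_1(x)\le\dots\le m_N(x),$$
and put $m_0(x)=0$. Define
$$\lambda_i=\sum_x m_i(x),\qquad \theta_i=\min\{1,\lambda_i\}-\min\{1,\lambda_{i-1}\}.$$
Then $0=\lambda_0\le\dots\le\lambda_N$, and $\lambda_N\ge\sum_xp(x|1)=1$. We call $[\lambda_{i-1},\lambda_i)$ the $i$-th *layer*. The layers cover $[0,1)$, and **$\theta_i$ is the length of the part of layer $i$ that lies in $[0,1)$.**

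For a history $h=q_{[t-1]}$ of positive probability $p(h)$, let
$$p_h(x|u)=\Pr(X_t=x\mid X_\tau=u,\ Q_{[t-1]}=h),$$
and let $\theta_i(h)$ be the numbers $\theta_i$ of this matrix. If $X_\tau=u$ is impossible given $h$, we fill row $u$ with a copy of a possible row. The proof of Theorem 2 works equally well with any other filling.

## III. Main Results

The results are numbered as in [1]. In Theorems 1 and 2, as there, $p(h)$ and $p_h$ refer to the queries of the scheme in question.

**Theorem 1 (Outer bound).** Every scheme satisfies
$$\frac{\ell_t}{L}\ge\sum_h p(h)\sum_x\max_u p_h(x|u).$$

We say that *full support* holds at time $t$ if every value of $X_\tau$ is possible given every possible value of $Q_{[\tau-1]}$. This is automatic when $P$ and $\pi_0$ have positive entries.

**Corollary 1.** Under full support, $\ell_t/L\ge\sum_x\max_u(P^{t-\tau})_{u,x}$.

The next statement is the main theorem.

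**Theorem 2 (Inner bound).** For every $N$, $P$, $\pi_0$ and status sequence, there is a scheme whose queries are subsets of $\mathcal N$, with $\ell(Q_t)=L|Q_t|$, such that for all $t$, $h$ and $i$,
$$\Pr(|Q_t|\le i\mid Q_{[t-1]}=h)\ge\theta_1(h)+\dots+\theta_i(h).\tag{2}$$
With this scheme, $(R_t)$ is achievable whenever
$$\frac1{R_t}\ge\sum_h p(h)\sum_{i=1}^N i\,\theta_i(h)\quad\text{for all }t. \tag{3}$$
The query rule at time $t$ can be computed from $p_h$ in $O(N^3)$ arithmetic operations.

**Theorem 3 (Two sources).** Let $N=2$, $P_{1,2}=\alpha$ and $P_{2,1}=\beta$. The scheme of Theorem 2 satisfies
$$\ell_t/L\le 1+|1-\alpha-\beta|^{t-\tau},$$
where $0^0=1$. Under full support, every scheme satisfies the reverse inequality.

Full support is implicit in [1]. Section VII shows that it cannot simply be dropped from the converse. Theorem 2 does not need it.

## IV. Proof of the Outer Bound in Theorem 1

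This is a condensed form of the argument in [1], and it is not used for Theorem 2.

Let $D(q)$ be the set of indices of the messages that are determined by the answer to $q$. The messages are independent and uniform, so $\ell(q)\ge L|D(q)|$. Decoding has zero error and the user's own data are independent of the current messages, so $X_t\in D(Q_t)$ almost surely.

Let $G$ be either $Q_{[t-1]}$ or $Q_{[\tau-1]}$. In both cases $Q_t$ is independent of $X_\tau$ given $G$. The first case is contained in (1), and the second follows from (1) at times $\tau,\dots,t$ by the chain rule. Hence, for every $u$ that is possible given $G=g$,
$$\Pr(x\in D(Q_t)\mid g)=\Pr(x\in D(Q_t)\mid X_\tau=u,g)\ge\Pr(X_t=x\mid X_\tau=u,g).$$
Maximize over $u$, sum over $x$ and average over $g$. The choice $G=Q_{[t-1]}$ gives Theorem 1. For $G=Q_{[\tau-1]}$, the Markov property makes the right side equal to $(P^{t-\tau})_{u,x}$, which gives Corollary 1. ∎

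## V. Inner Bound in Theorem 2

### A. Example of an Achievable Scheme

Consider the three-source matrix from [1],
$$p(x|u)=\begin{bmatrix}0.1&0.3&0.6\\0.5&0.4&0.1\\0.2&0.5&0.3\end{bmatrix},\qquad(\lambda_1,\lambda_2,\lambda_3)=(0.5,\ 0.9,\ 1.6).$$
The construction below gives the following labelings.

| | $[0,.1)$ | $[.1,.4)$ | $[.4,.5)$ | $[.5,.6)$ | $[.6,.7)$ | $[.7,.9)$ | $[.9,1)$ |
|---|---|---|---|---|---|---|---|
| layer | 1 | 1 | 1 | 2 | 2 | 2 | 3 |
| $f_1$ | 1 | 2 | 3 | (3) | (3) | 3 | (3) |
| $f_2$ | 1 | 2 | 3 | 1 | 2 | (1) | 1 |
| $f_3$ | 1 | 2 | 3 | 1 | 2 | 3 | (2) |
| query | {1} | {2} | {3} | {1,3} | {2,3} | {1,3} | {1,2,3} |

The entries in parentheses are filled in last, to give each row its correct totals. Each column of layer $i$ has only $i-1$ of them, so it contains at most $i$ distinct labels however they are filled.

### B. Proof of Theorem 2

**Lemma 1.** For every $N\times N$ stochastic matrix $p(x|u)$, there are step functions $f_1,\dots,f_N:[0,1)\to\mathcal N$ such that

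(a) the set $f_u^{-1}(x)$ has length $p(x|u)$, for all $u$ and $x$;

(b) the set $Y(s)=\{f_1(s),\dots,f_N(s)\}$ has at most $i$ elements whenever $s$ lies in layer $i$.

We prove the lemma in Section V-C. The scheme is defined recursively, since the rules used before time $t$ determine the matrices $p_h$ at time $t$.

**Scheme.** Given $Q_{[t-1]}=h$, apply Lemma 1 to $p_h$. Using fresh randomness, draw $S$ uniformly from $f_{X_\tau}^{-1}(X_t)$, which has positive length almost surely. Send $Q_t=Y(S)$. The server returns the messages indexed by $Q_t$.

**Decodability.** We have $X_t=f_{X_\tau}(S)\in Q_t$.

**Rate.** Condition on $h$ and $X_\tau=u$. By (a), each set $f_u^{-1}(x)$ is selected with probability equal to its length, and $S$ is uniform on the selected set. Therefore
$$S\text{ is uniform on }[0,1)\text{ given }h\text{ and }X_\tau=u,\text{ whatever }u\text{ is.}\tag{4}$$
So $S$ falls in layer $i$ with probability $\theta_i(h)$, and then $|Q_t|\le i$ by (b). This gives (2) and $\mathbb E[\,|Q_t|\mid h]\le\sum_i i\,\theta_i(h)$. Averaging over $h$ gives (3).

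**Privacy.** By (4), $p(q_t\mid x_\tau,h)=p(q_t\mid h)$. It remains to cover the requests before time $\tau$.

Given $(X_{[\tau]},Q_{[\tau-1]})$, the later requests form the Markov chain started at $X_\tau$. The queries $Q_\tau,\dots,Q_t$ are generated from $X_\tau,\dots,X_t$, earlier queries and fresh randomness. Their joint conditional law therefore depends only on $(X_\tau,Q_{[\tau-1]})$. Conditioning further on $Q_\tau,\dots,Q_{t-1}$ gives
$$p(q_t\mid x_{[\tau]},h)=p(q_t\mid x_\tau,h)=p(q_t\mid h).$$
Since $\mathcal B_t\subseteq[\tau]$, this proves (1).

The operations are counted in Section VI. ∎

### C. Constructive Proof of Lemma 1

Cut layer $i$ into consecutive half-open intervals $I_{i,1},\dots,I_{i,N}$, where $I_{i,x}$ has length $m_i(x)-m_{i-1}(x)$. Discard everything outside $[0,1)$.

Fix $u$. For each $x$, let $r$ be the position of the entry $p(x|u)$ in the sorted column $x$, with ties broken in a fixed order. Set
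$$f_u=x\quad\text{on}\quad I_{1,x}\cup\dots\cup I_{r,x}.$$
By telescoping, this gives the label $x$ a length of at most $m_r(x)=p(x|u)$. Since $\sum_xp(x|u)=1$, the shortfalls of the $N$ labels add up to the length that is still unlabeled. Fill that part from left to right, giving the labels $1,\dots,N$ their shortfalls in turn. This proves (a).

On $I_{i,x}$ we have $f_u=x$ for every $u$ whose position in column $x$ is at least $i$. The other $i-1$ functions contribute at most $i-1$ further labels. This proves (b). ∎

## VI. Computational Perspective

Sorting the columns takes $O(N^2\log N)$ operations. There are at most $N^2$ intervals $I_{i,x}$. Filling in one function $f_u$ takes $O(N^2)$ operations and adds at most $N-1$ cut points. Thus $[0,1)$ splits into fewer than $2N^2$ pieces on which all the $f_u$ are constant, and their values can be tabulated in $O(N^3)$ operations.

This table is the query rule. The probability of $(Q_t,X_t)=(q,x)$ given $X_\tau=u$ and $h$ is the total length of the pieces on which $Y=q$ and $f_u=x$. Pieces with equal $Y$ can be grouped by radix sort within the same bound. In particular, fewer than $2N^2$ of the $2^N$ subsets are used for a given history. This completes the proof of Theorem 2.

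**Remark 1.** The construction is a reorganization of the scheme in [1]. The parameter $\delta_x$ there is the length of $\bigcup_iI_{i,x}$, the auxiliary matrix holds the shortfalls, and the buffer procedure lists the pieces. With the deterministic choices specified in [1] and the same tie-breaking, the two query rules coincide, and so do the history distributions in (3). The proof above does not rely on this correspondence.

**Remark 2.** If $\lambda_{N-1}\le1$, the identity $\lambda_1+\dots+\lambda_N=N$ gives
$$\sum_i i\,\theta_i=\sum_{i=0}^{N-1}(1-\lambda_i)=\lambda_N=\sum_x\max_up(x|u).$$
The inner and outer bounds for that history then agree. Since Lemma 1 never uses that the matrix is square, it also yields the optimal coupling of [7, Theorem 4].

## VII. Proof of Tightness for $N=2$ in Theorem 3

Put $\gamma=|1-\alpha-\beta|=|\det P|$.

### A. Converse

For a stochastic matrix with rows $(a,1-a)$ and $(b,1-b)$, the column maxima sum to $1+|a-b|$, and the determinant is $a-b$. Applying this to $P^{t-\tau}$ in Corollary 1 gives $\ell_t/L\ge1+\gamma^{t-\tau}$.

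### B. Achievability

Let $d_t=|p_h(1|1)-p_h(1|2)|$, a function of the history $h$. Then $\theta_1=1-d_t$ and $\theta_2=d_t$, so $\ell_t/L\le1+\mathbb E[d_t]$. Since $d_\tau\le1$, it suffices to show that
$$\mathbb E[d_{t+1}\mid h]=\gamma\,d_t\qquad\text{when }F_{t+1}=\mathrm{OFF}.$$

If only one value of $X_\tau$ is possible given $h$, both sides are zero. Otherwise, both values remain possible after $Q_t$ is observed, by privacy. There are then two cases.

- With probability $1-d_t$, the point $S$ lies in layer 1. The query is a singleton and reveals $X_t$. The next matrix has equal rows, so $d_{t+1}=0$.
- With probability $d_t$, the point $S$ lies in layer 2. Layer 1 has used a length $\min_up_h(x|u)$ of each label $x$, so at most one of $f_1,f_2$ uses $x$ on layer 2. Hence $f_1$ and $f_2$ are constant and different there. Given the query $\{1,2\}$, the request $X_t$ is thus a one-to-one function of $X_\tau$. The next matrix is $P$ up to the order of its rows, so $d_{t+1}=\gamma$.

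This proves the identity, and with it Theorem 3. ∎

**Remark 3.** To see why the converse needs a support condition, take $\alpha=0$, $0<\beta<1$, a positive $\pi_0$, and the statuses ON, OFF, ON. With probability $\beta$ our scheme sends $Q_1=\{1\}$. In that case the server already knows that $X_2=1$, and one message suffices at time 2. Thus $\ell_2/L=2-\beta<2$, although privacy is ON.
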